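# A Fragment of FC-Datalog that Captures Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** FC-Datalog is a recursive query language on strings. It is built on word equations, and its variables range over the factors of the input word. Bell, Day and Freydenberger gave a range of fragments that capture LOGSPACE, and restricted them to strictly decreasing programs to obtain linear combined complexity.

We extend the linear bound to a strictly more expressive fragment, which captures deterministic linear time on the word RAM. No fragment with linear-time model checking can express more. The fragment is the first level of a hierarchy whose $d$-th level captures time $O(n^d)$. A program $P$ of level $d$ can be evaluated in time $O(|P|n^d)$, and we prove unconditionally that the factor $|P|$ is necessary. In contrast, for strictly decreasing programs with one letter lookahead, we make the constant in the linear bound independent of the program.

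## 1 Introduction

When long documents are queried, linear time is often all that one can afford. It is therefore natural to ask for a query language in which every query runs in linear time, and in which every linear-time query can be written. We show that FC-Datalog contains such a language. We first describe the known fragments and the obstacles to extending them.

### FC-Datalog

Freydenberger and Peterfreund [FP21] introduced FC as a logic on strings that is closely connected to document spanners. They also introduced its recursive counterpart FC-Datalog, and proved that it captures P. Bell, Day and Freydenberger [BDF25] showed that linear programs capture NLOGSPACE and that deterministic linear programs capture LOGSPACE. Two smaller fragments also capture LOGSPACE. In DOLLA, an equation handles at most one letter. In DOLLA+, equations are arbitrary, provided that they can be solved for one variable at a time.

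### Strictly Decreasing Programs

To lower the combined complexity, [BDF25] requires an argument to become shorter during recursion. For the resulting fragments SD-DOLLA and SD-DOLLA+, the stated bound is $O(|w|k)$ after preprocessing the program, where $w$ is the input word and $k$ is the maximum arity. Unlike the results for P, NLOGSPACE and LOGSPACE, this bound comes with no matching result on expressive power.

### Concatenation of Factors

The bound $O(|w|k)$ is obtained by counting rule applications and charging constant time for each equation. However, to solve $z\doteq xy$ for $z$, one has to decide whether the concatenation of two factors is again a factor. This is the *substring concatenation problem*.

For words of length $n$, Bille et al. [BCC+18], improving on [GLN14], achieve constant query time in $O(n\log^\epsilon n)$ space, or $O(\log\log n)$ query time in linear space. We need constant query time after a deterministic *linear-time construction*. Ganardi and Gawrychowski [GG22] point out that no such construction was available, and instead answer queries in batches. In our setting, each query depends on the preceding ones.

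### Other Related Models

Datalog LITE [GGV02] is a variant of Datalog on relational structures with linear-time model checking. Ganzinger and McAllester [GM02] express efficient algorithms by adding deletion and priorities to logic programs. Closest to our result is the characterization of linear time by recursion schemes due to Grandjean and Schwentick [GS02], which uses an operator that finds the last earlier occurrence of a value. Our recall atoms play a similar role. We define them by rules that resemble the copy rules of [ZAO93], and so we keep the ordinary positive semantics of FC-Datalog.

### Contributions of this Paper

We introduce *recall programs*. These can store a factor under a name and recall it later, like a back-reference whose name is itself made up of factors. A program is *$d$-decreasing* if it is deterministic and its recursion decreases a tuple of $d$ lengths lexicographically. Our main result is the following.

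**Theorem 1.1.** *Fix a finite alphabet and an integer $d\ge1$.*

1. *Given a $d$-decreasing recall program $P$ and a word $w$, one can decide $w\in\mathcal L(P)$ in time $O(|P|(|w|+1)^d)$.*
2. *These programs capture $\mathsf{TIME}(n^d)$. So does a subfragment whose membership can be checked in polynomial time.*
3. *The bound in (1) cannot be improved to $o(|P|)\cdot(|w|+1)^d+f(P)$ for any function $f$.*
4. *Every SD-DOLLA+ program translates in linear time into an equivalent $1$-decreasing recall program. Some $1$-decreasing recall program is equivalent to no SD-DOLLA+ program.*

We also remove the factor $k$ from the bound for SD-DOLLA, at the price of more preprocessing of the program.

**Theorem 1.2.** *Given an SD-DOLLA program $P$ and a word $w$, one can decide $w\in\mathcal L(P)$ in time $O(|w|)+f(P)$. Here $f$ is computable, and the hidden constant depends only on the alphabet.*

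Throughout, SD-DOLLA and SD-DOLLA+ refer to programs without subroutine calls. Remark 2.1 explains why this convention is needed.

### Structure of this Paper

Section 2 fixes definitions and lists the results that we use. Section 3 shows how to solve an equation in constant time per symbol. Section 4 defines recall programs and proves that they capture the time classes. Section 5 proves the lower bound, Theorem 1.2, and the separation from SD-DOLLA+. Section 6 lists open questions.

## 2 Preliminaries

The alphabet $\Sigma$ is fixed and finite. The input word $w$ has length $n$ and positions $0,\dots,n-1$. We write $w[i..j)$ for the factor at positions $i,\dots,j-1$. Algorithms represent a factor by the endpoints of one of its occurrences.

### FC-Datalog

A *pattern equation* has the form $x\doteq\alpha$, where $x$ is a variable and $\alpha$ is a word over $\Sigma$ and the other variables. A *rule* has the form $R(\vec x)\leftarrow\varphi_1,\dots,\varphi_m$, where each $\varphi_i$ is a pattern equation or a relation atom, and each variable of $\vec x$ occurs in the body. A *program* $P$ is a finite set of rules, and $|P|$ is its number of symbols.

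A *$w$-substitution* maps every variable to a factor of $w$, and the special variable $\mathfrak u$ to $w$. On input $w$, the program defines the least relations that are closed under its rules for all $w$-substitutions. We have $w\in\mathcal L(P)$ if $\mathrm{Ans}()$ holds. A set of programs *captures* a class if it defines exactly the languages in that class.

Suppose that $\mathfrak u$ and some further variables of a rule are *given*. Inductively, a variable is *uniquely defined* if it is given, or if it occurs in an equation whose other variables are uniquely defined.

### Strictly Decreasing Programs

An *SD-DOLLA+ program* satisfies three conditions.

- Every rule has at most one relation atom in its body. All its variables are uniquely defined when the head variables are given.
- For every $w$ and every *goal* $R(\vec u)$, where $\vec u$ is a tuple of factors, at most one rule applies. A rule *applies* if some $w$-substitution maps its head to the goal and satisfies its equations.
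- Whenever a relation symbol recurs during top-down evaluation, a distinguished argument of that symbol has become shorter.

Top-down evaluation starts at $\mathrm{Ans}()$ and repeatedly replaces the goal by the relation atom in the body of the applicable rule. It accepts if that rule has no such atom, and rejects if no rule applies. It takes at most $|P|(n+1)$ steps.

An *SD-DOLLA program* in addition uses only equations of the forms
$$y\doteq\varepsilon,\quad x\doteq y\mathsf a,\quad x\doteq\mathsf ay,\quad y\doteq x\mathsf a,\quad y\doteq\mathsf ax,\quad \mathfrak u\doteq x\mathsf az,\quad \mathfrak u\doteq z\mathsf ax .$$
Here $x$ is $\mathfrak u$ or a head variable, $y$ is any variable, $\mathsf a\in\Sigma\cup\{\varepsilon\}$, and $z$ occurs nowhere else in the rule.

**Remark 2.1.** The wording of [BDF25] also admits further relation atoms that are called as subroutines. The step count given there does not cover these calls, and they make model checking coNP-hard even without recursion. Let $A_0=\mathrm{Ans}$, and for $i<N$ take the rule
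$$A_i(x_1,\dots,x_i)\leftarrow y\doteq\varepsilon,\ z\doteq\mathsf a,\ A_{i+1}(x_1,\dots,x_i,y),\ A_{i+1}(x_1,\dots,x_i,z).$$
Let $A_N$ evaluate a DNF formula literal by literal, branching on $x_j\doteq\varepsilon$ and $x_j\doteq\mathsf a$. The word $\mathsf a$ is accepted exactly if the formula is a tautology.

### Model of Computation

We use the deterministic word RAM with the usual arithmetic, Boolean and shift operations. A machine word has $c\ell$ bits, where $\ell$ is the number of binary digits of the input size and $c$ is a constant of the machine. There is a memory cell for every address. The input is stored with one symbol per cell, and all other cells are initially zero. The symbols of an input program are integers of size $O(|P|)$. The class $\mathsf{TIME}(n^d)$ consists of the languages that are decided in $O((n+1)^d)$ steps.

### Known Tools

Sort the $n+1$ suffixes of $w$ lexicographically. Let $\mathrm{rank}(i)$ be the rank of $w[i..n)$, and let $\mathrm{sa}$ be the inverse of $\mathrm{rank}$. The ranks of the suffixes that start with a factor $x$ form an interval $I(x)$. The pair $(|x|,\min I(x))$ identifies $x$. All of the following constructions are deterministic.

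- **(T1)** The suffix tree, $\mathrm{rank}$ and $\mathrm{sa}$ can be computed in linear time. After linear preprocessing, the longest common prefix of two factors can be found in constant time. The same holds for the position of a maximum in a range of an array [Wei73, BF00].
- **(T2)** After linear preprocessing, the location of a factor $x$ in the suffix tree, and hence $I(x)$, can be found in constant time [BKPR21].
- **(T3)** For $1\le\tau\le n/2$, one can compute in linear time a *$\tau$-synchronizing set* $S\subseteq[0,n-2\tau]$ of size $O(n/\tau)$ [KK19]. Whether $i\in S$ depends only on $w[i..i+2\tau)$. For $0\le i\le n-3\tau+1$, the set $S\cap[i,i+\tau)$ is empty if and only if $w[i..i+3\tau-1)$ has a period of at most $\tau/3$.
- **(T4)** A dictionary with constant lookup time on $m$ keys of $O(\log n)$ bits can be built in time $O(m(\log\log n)^2)$ [Ruž08].
- **(T5)** After linear preprocessing, for factors $x,y$ with $|y|<2|x|$, the occurrences of $x$ in $y$ can be found in constant time, as an arithmetic progression [KRRW24].
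- **(T6)** Any $O(n\log n)$ steps of a fixed multitape Turing machine can be simulated in time $O(n)$, with the tapes packed into machine words [HPV75]. This is done by tabulating the effect of $\delta\log n$ steps, for a small constant $\delta>0$.

## 3 Efficient Pattern Equations

A *concatenation query* $(x,y)$ consists of two factors of $w$. Its answer is an occurrence of $xy$ in $w$, or the information that there is none. The upper bounds of this paper rest on the following construction.

**Theorem 3.1.** *In deterministic time $O(n)$, one can build a structure that answers concatenation queries in constant time.*

A *$t$-index* answers the queries with $|x|\le t$ in constant time. Lemma 3.3 builds a $t$-index where $t$ is a small power of $\log n$. Lemmas 3.4 and 3.5 raise this power. Once $t\ge\log^2n$, the remaining queries concern only a sparse set of positions.

We assume that $n$ exceeds a suitable constant. Every auxiliary query will ask for a factor of $xy$, so if one fails, the answer to $(x,y)$ is negative.

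### 3.1 Range Searching

We first give a deterministic construction of the range structure of [ABR01, BBPV10].

**Lemma 3.2.** *Fix $\epsilon>0$. A set of $m$ keys with $b=O(\log n)$ bits each can be preprocessed in time $O(n+m\log^\epsilon n)$ so that, given an interval, one can in constant time find a key in it or report that there is none.*

*Proof.* Let the interval be $[\alpha,\beta]$ with $\alpha<\beta$, and let $u$ be the longest common prefix of $\alpha$ and $\beta$ as bit strings. If the interval contains a key, then it contains the greatest key with prefix $u0$ or the least key with prefix $u1$. If $\alpha=\beta$, we use the prefix $\alpha$ instead. It therefore suffices to find, for a nonempty prefix $v$ of some key, $O(1)$ candidates that include the least and greatest keys with prefix $v$.

Radix sort the keys and build their compacted binary trie, which has $O(m)$ edges. Fix an integer $c>1/\epsilon$, and let $B=\lceil(b+1)^{1/c}\rceil$. For each edge and each $0\le j<c$, take the first $B$ prefixes on the edge whose lengths are multiples of $B^j$, or all of them if there are fewer. Store each in a dictionary, with the least and greatest keys below the edge. There are $O(mB)$ entries, so (T4) gives the stated time.

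Let $v_j$ be the prefix of $v$ of length $B^j\lfloor|v|/B^j\rfloor$. Then $v_0=v$ and $v_c=\varepsilon$. Suppose that $v$ lies on an edge that leaves a node of string depth $h<|v|$, and take the largest $j$ with $|v_j|>h$. Then $v_j$ lies on the same edge, and
$$|v_j|-h\le|v|-|v_{j+1}|<B^{j+1}.$$
Hence $v_j$ is stored. We look up $v_0,\dots,v_{c-1}$ and test the candidates against the interval. ∎

We apply this lemma to triples of integers, ordered lexicographically.

### 3.2 Short Factors

For very short $x$, we split the problem into blocks whose records have far fewer than $\log n$ bits. This lets us build the blocks on a Turing machine and use (T6).

**Lemma 3.3.** *There is a constant $\gamma>0$ such that a $\lfloor\log^\gamma n\rfloor$-index can be built in time $O(n)$.*

*Proof.* Let $t=\lfloor\log^\gamma n\rfloor$. Call $r$ an *$x$-rank* if position $\mathrm{sa}(r)$ is immediately preceded by $x$. The query $(x,y)$ asks for an $x$-rank in $I(y)$.

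Choose $b=O(t)$ such that $M=2^b$ is at least the number of words of length at most $t$. Split the ranks into consecutive blocks of size $M$, so that each rank has a $b$-bit offset in its block. For each block we build a dictionary. It maps a word $x$ with $|x|\le t$ and a bit string $v$ to the least and greatest offsets of $x$-ranks that have prefix $v$, if there are any. It has $m\le M(t+1)(b+1)$ entries of $O(t)$ bits.

For each block and each $x$, we also store the first $x$-rank in a later block. This table has $O(n)$ entries, and one sweep from right to left computes it from the dictionaries.

To answer a query, intersect $I(y)$ with the block of its left endpoint, and search this range as in the first paragraph of the proof of Lemma 3.2. If this fails, test whether the first $x$-rank in a later block lies in $I(y)$.

It remains to build the dictionaries. We show that a multitape Turing machine builds each in $Mt^{O(1)}$ steps, using only sorting and scanning.

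*Hash functions.* Given $s$ distinct keys of $O(t)$ bits and a number $r=O(t)$, we construct a matrix $H$ over $\mathbb F_2$ with $r$ rows, under which at most $\binom s2 2^{-r}$ pairs of keys collide. Each new row $h$ will separate at least half of the pairs that collide under the earlier rows $H'$.

Choose the bits $h_1,h_2,\dots$ in order. Consider the colliding pairs whose last differing bit is bit $i$. Once $h_1,\dots,h_{i-1}$ are fixed, each such pair is separated by exactly one choice of $h_i$, and later bits do not matter. We take the choice that separates at least half of them. To count the pairs that a choice leaves unseparated, sort the keys $\kappa$ by the triple
$$\Bigl(H'\kappa,\ (\kappa_j)_{j>i},\ \sum_{j\le i}h_j\kappa_j\Bigr),$$
and count the pairs with equal triples and different bits $\kappa_i$. With merge sort, the construction of $H$ takes $st^{O(1)}$ steps.

*Layout.* We use the two-level scheme of [FKS84]. A matrix with $\lceil\log m\rceil$ rows splits the keys into buckets of sizes $s_i$ with $\sum s_i^2<2m$. For each nonempty bucket, a matrix with $\lceil2\log s_i\rceil$ rows maps it injectively into fewer than $2s_i^2$ slots. Each bucket gets a cell with its matrix and the start of its slots, and each slot gets a cell with its entry. Sorting by bucket and slot writes these $O(m)$ cells of $O(t^2)$ bits in $mt^{O(1)}$ steps. We pad all dictionaries to a common length $Mt^{O(1)}$.

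*Total time.* The machine receives $t$ and, for each rank, the at most $t$ letters that precede the suffix. We can write this input in packed form in time $O(n)$. The machine runs for $O(nt^a)$ steps, where $a\ge3$ is a constant that does not depend on $\gamma$. Put $\gamma=1/a$. By (T6), the simulation takes time $O(n)$.

Since $t^2=o(\log n)$, each cell fits into a machine word, and all matrix-vector products can be tabulated in time $o(n)$. Hence lookups take constant time. ∎

### 3.3 Long Factors

Fix a $\tau$-synchronizing set $S$. A factor is *anchored* if it has length at least $2\tau$ and occurs at a position in $S$. By (T3), all occurrences of an anchored factor start in $S$.

**Lemma 3.4.** *Given a $\tau$-index and $O(n)$ further preprocessing, every query $(x,y)$ reduces in constant time to at most one query $(x',y)$, where $x'$ is an anchored suffix of $x$.*

*Proof.* Call a position $p\le n-3\tau+1$ *periodic* if $S\cap[p,p+\tau)=\emptyset$. By (T3), this depends only on the $3\tau-1$ letters that start at $p$.

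The letter at a periodic position is determined by the next $\tau$ letters. Indeed, let $|v|=\tau$, and let $\mathsf av$ and $\mathsf bv$ have periods $\pi,\pi'\le\tau/3$ respectively. Then
$$\mathsf a=v[\pi-1]=v[\pi+\pi'-1]=v[\pi'-1]=\mathsf b. \tag{1}$$

Let $A(q)$ be the number of consecutive periodic positions immediately before $q$. We prepare the array $r\mapsto A(\mathrm{sa}(r))$ for range maximum queries, and store for each position the next element of $S$.

Now let $x=w[i..j)$. Let $s$ be the least element of $S\cap[i,j-2\tau]$, or let $s=j$ if there is none. Then $x'=w[s..j)$ is anchored or empty. Write $w[i..s)=x_1x_2$ with $|x_2|=\min(s-i,3\tau)$. We compute $x'y$, and then $z=x_2x'y$ with at most three calls to the $\tau$-index. If $x_1$ is empty, we are done.

Otherwise, by the choice of $s$, every position of $x_1$ in $w[i..s)$ is periodic, and the $3\tau-1$ letters that start there lie within $x_1x_2$. So an occurrence of $xy=x_1z$ yields an occurrence $q$ of $z$ with $A(q)\ge|x_1|$.

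Conversely, let $q$ be any such occurrence of $z$. Compare it with the occurrence of $x_2$ at $i+|x_1|$, and apply (1) from right to left. This shows that $q$ is preceded by $x_1$. Thus one range maximum query on $I(z)$ gives the answer. ∎

**Lemma 3.5.** *Fix $\gamma>0$, and let $\lfloor\log^\gamma n\rfloor\le\tau\le n/2$. A $\tau$-index can be extended to a $\lfloor\tau^{3/2}\rfloor$-index in time $O(n)$.*

*Proof.* For each $s\in S$ and each positive multiple $j$ of $\tau$ with $j\le\tau^{3/2}$ and $s+j\le n$, form the key
$$\bigl(j,\ \min I(w[s..s+j)),\ \mathrm{rank}(s+j)\bigr).$$
There are $O(n/\sqrt\tau)$ keys. Lemma 3.2 with $\epsilon=\gamma/2$ preprocesses them in time $O(n)$.

By Lemma 3.4, we may assume that $x$ is anchored. Write $x=x_1x_2$, where $\tau$ divides $|x_1|$ and $|x_2|<\tau$. Then $x_1$ is anchored too. Compute $z=x_2y$ with the $\tau$-index. The word $x_1z$ occurs if and only if there is a key $(|x_1|,\min I(x_1),r)$ with $r\in I(z)$. This is one range query, and such a key gives the occurrence $\mathrm{sa}(r)-|x_1|$. ∎

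The last step is a sparse variant of the reduction to range searching in [GLN14, BCC+18].

*Proof of Theorem 3.1.* Lemma 3.3 and a constant number of applications of Lemma 3.5 give a $\tau$-index for $\tau=\lceil\log^2n\rceil$. By Lemma 3.4, it remains to treat anchored $x$.

List $S$ by increasing rank as $s_1,\dots,s_N$, and take a balanced binary search tree on $1,\dots,N$. For each node $m$ and each $i$ in its subtree, let $\lambda$ be the length of the longest common prefix of the suffixes at $s_m$ and $s_i$, and form the key $(m,\lambda,\mathrm{rank}(s_i+\lambda))$. There are $O(N\log n)=O(n/\log n)$ keys, so Lemma 3.2 preprocesses them in time $O(n)$.

The occurrences of $x$ are $s_l,\dots,s_{l'}$, where $l$ and $l'$ are read from an array at the endpoints of $I(x)$. By (T1), we can find the node $m\in[l,l']$ of least depth. Its subtree contains $[l,l']$. Compute the length $\lambda\ge|x|$ of the longest common prefix of $xy$ and the suffix at $s_m$. If $\lambda=|xy|$, return $s_m$.

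Otherwise, let $z$ be the rest of $xy$ after $\lambda$ letters. It is a suffix of $y$, so we can compute $I(z)$. If $xy$ occurs at $s_i$, then the suffixes at $s_i$ and $s_m$ agree on exactly their first $\lambda$ letters. Hence there is a key $(m,\lambda,r)$ with $r\in I(z)$. Conversely, every such key gives an occurrence of $xy$ at $\mathrm{sa}(r)-\lambda$. One range query therefore finishes the proof. ∎

### 3.4 Solving Equations

**Corollary 3.6.** *Preprocess $w$ in time $O(n)$. Given factors for all but at most one variable of $x\doteq\alpha$, there is at most one solution over the factors of $w$. In time $O(|\alpha|+1)$, one can find it or report that there is none.*

*Proof.* We store an occurrence of each letter. If $\alpha$ contains a letter that is absent from $w$, there is no solution. If no variable is unknown, we check the equation piece by piece with (T1). If $x$ is unknown, we concatenate the pieces of $\alpha$ with Theorem 3.1.

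If a variable $y$ of $\alpha$ is unknown, then comparing the lengths of the two sides determines $|y|$. The first occurrence of $y$ in $\alpha$ determines its position inside $x$. We then check the equation. ∎

## 4 A Framework for Linear Time

By padding, $\mathsf{TIME}(n)$ contains P-complete languages. Linear programs stay within NLOGSPACE [BDF25]. So unless $\mathsf P=\mathsf{NLOGSPACE}$, a fragment that captures linear time needs nonlinear recursion. Section 4.1 introduces a controlled form of it, and Section 4.2 shows that this form is enough.

### 4.1 Recall

We now read rules from the body to the head. A fact $Q(\vec u)$ says that the evaluation reaches the state $Q$ with arguments $\vec u$. A fact $Q^\circ(\vec u,\vec s,v)$ says that at this moment, the name $\vec s$ holds the value $v$.

**Definition 4.1.** A *recall program* has a name length $e\ge1$. Its relation symbols are a binary symbol $\mathrm{Neq}$, a set of *states* that includes the nullary symbols $\mathrm{Start}$ and $\mathrm{Ans}$, and for each state $Q$ a symbol $Q^\circ$ with $e+1$ more arguments than $Q$. It has three kinds of rules.

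1. The *base rules* are the following, for all $\mathsf a\in\Sigma$ and, in the last rule, all $\mathsf b\in\Sigma\setminus\{\mathsf a\}$:
$$\mathrm{Start}()\leftarrow z\doteq\varepsilon;\qquad \mathrm{Start}^\circ(\vec s,v)\leftarrow v\doteq\varepsilon,\ s_1\doteq z_1,\dots,s_e\doteq z_e;$$
$$\mathrm{Neq}(x,y)\leftarrow x\doteq y\mathsf az;\qquad \mathrm{Neq}(x,y)\leftarrow y\doteq x\mathsf az;\qquad \mathrm{Neq}(x,y)\leftarrow x\doteq z\mathsf ax',\ y\doteq z\mathsf by'.$$

2. A *transition rule* from a state $Q\ne\mathrm{Ans}$ to a state $H\ne\mathrm{Start}$ has the form $H(\vec y)\leftarrow\beta$. The body $\beta$ consists of one atom $Q(\vec x)$, any number of *recall atoms* $Q^\circ(\vec x,\vec s_j,v_j)$, and any number of pattern equations. All variables must be uniquely defined when $\vec x$ is given. Here a recall atom also makes $v_j$ uniquely defined once the variables of $\vec s_j$ are.

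3. Each transition rule comes with *memory rules*, in which $\vec s$ and $v$ are fresh variables. Either there is the single rule
$$H^\circ(\vec y,\vec s,v)\leftarrow\beta,\ Q^\circ(\vec x,\vec s,v),$$
or the transition *stores $z$ under $\vec r$*, for some variables $z,r_1,\dots,r_e$ of $\beta$. In that case the memory rules are
$$H^\circ(\vec y,\vec r,z)\leftarrow\beta;\qquad H^\circ(\vec y,\vec s,v)\leftarrow\beta,\ Q^\circ(\vec x,\vec s,v),\ \mathrm{Neq}(s_i,r_i)\quad(1\le i\le e).$$

A recall program is an ordinary FC-Datalog program, in which $\mathrm{Neq}$ is inequality of factors. To state our restrictions, we describe its intended evaluation.

A *configuration* consists of a state fact $Q(\vec u)$ and a map $\mu$ from $e$-tuples of factors to factors. A transition rule from $Q$ *applies* if some $w$-substitution $\theta$ satisfies its equations, maps $\vec x$ to $\vec u$, and has $\theta(v_j)=\mu(\theta(\vec s_j))$ for all $j$. This $\theta$ is unique on the variables of the rule.

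The next configuration has the fact $H(\theta(\vec y))$. If the rule stores $z$ under $\vec r$, then $\mu(\theta(\vec r))$ becomes $\theta(z)$. All other values of $\mu$ are unchanged. The initial configuration consists of $\mathrm{Start}()$ and the constant map $\varepsilon$.

**Definition 4.2.** A recall program is *$d$-decreasing* if one can choose at most $d$ *clock arguments* for each state so that the following holds for every $w$.

- At most one transition rule applies to each configuration. Hence there is a unique maximal *run* from the initial configuration.
- Whenever a state recurs in the run, the tuple of the lengths of its clock arguments has become lexicographically smaller.

These conditions are semantic. The following syntactic conditions imply them. The first follows the profile test of [BDF25].

**Definition 4.3.** A recall program is *$d$-plain* if it satisfies two conditions.

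- Any two transition rules from the same state contain conflicting equations for some argument $x$ of that state. Here $x\doteq\varepsilon$ conflicts with $x\doteq\mathsf ay$ and with $x\doteq y\mathsf a$ for $\mathsf a\in\Sigma$. Moreover, $x\doteq\mathsf ay$ conflicts with $x\doteq\mathsf by'$, and $x\doteq y\mathsf a$ with $x\doteq y'\mathsf b$, for distinct letters $\mathsf a,\mathsf b$.
- Each state on a cycle of transition rules has at least $d$ arguments. For each rule on such a cycle, there is $j\le d$ such that the first $j-1$ arguments are passed on unchanged, and the rule contains $x_j\doteq\mathsf ay_j$ for some $\mathsf a\in\Sigma$.

A $d$-plain program is $d$-decreasing, with the first $d$ arguments as the clock of each state on a cycle. The conditions of Definitions 4.1 and 4.3 can be checked in polynomial time.

**Example 4.4.** The following transition rules, with $e=1$, give a $1$-plain program. It accepts the words $u_1\#\cdots u_m\#$ whose $\#$-free blocks $u_i$ are pairwise distinct.
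$$\begin{aligned}
Q(c,x)&\leftarrow\mathrm{Start}(),\ c\doteq\mathfrak u,\ x\doteq\varepsilon;\\
Q(c',x')&\leftarrow Q(c,x),\ c\doteq\mathsf ac',\ x'\doteq x\mathsf a\qquad(\mathsf a\ne\#);\\
Q(c',x')&\leftarrow Q(c,x),\ Q^\circ(c,x,x,v),\ v\doteq\varepsilon,\ c\doteq\#c',\ x'\doteq\varepsilon;\\
\mathrm{Ans}()&\leftarrow Q(c,x),\ c\doteq\varepsilon,\ x\doteq\varepsilon.
\end{aligned}$$
The third rule stores the nonempty word $c$ under $x$, which marks the block $x$ as seen. The other rules store nothing.

**Proposition 4.5.** *Every SD-DOLLA+ program can be translated in linear time into an equivalent $1$-decreasing recall program.*

*Proof.* Take a state $R'$ for each relation symbol $R$. Writing $E$ for the equations of a rule, turn $R(\vec x)\leftarrow E,T(\vec y)$ into $T'(\vec y)\leftarrow R'(\vec x),E$. Turn $R(\vec x)\leftarrow E$ into $\mathrm{Ans}()\leftarrow R'(\vec x),E$. Add $\mathrm{Ans}'()\leftarrow\mathrm{Start}()$, the base rules for $e=1$, and memory rules that store nothing. The run of this program is the top-down evaluation of the original one. Equivalence follows from Lemma 4.7 below. ∎

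### 4.2 Capturing Time Classes

**Theorem 4.6.** *For each $d\ge1$, both the $d$-decreasing and the $d$-plain recall programs capture $\mathsf{TIME}(n^d)$.*

Lemma 4.7 connects runs to the fixed point semantics. Lemma 4.8 gives the upper bound, and Lemma 4.9 gives the converse.

**Lemma 4.7.** *A $d$-decreasing recall program accepts $w$ if and only if its run reaches $\mathrm{Ans}$.*

*Proof.* Let $(Q_i(\vec u_i),\mu_i)$ be the configurations of the run. Let $F$ consist of the true inequalities, the facts $Q_i(\vec u_i)$, and the facts $Q_i^\circ(\vec u_i,\vec s,\mu_i(\vec s))$ for all names $\vec s$. Induction on $i$ shows that every fact in $F$ is derivable.

We claim that $F$ is closed under the rules. This is clear for the base rules. Suppose that the body $\beta$ of a transition rule holds in $F$. As the clocks decrease, no state fact occurs twice in the run. So the state atom of $\beta$ identifies a unique $i$, and all atoms with the corresponding memory symbol and arguments refer to $\mu_i$.

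The rule therefore applies to configuration $i$. By determinism, it leads to configuration $i+1$. Its head is $Q_{i+1}(\vec u_{i+1})$, and its memory rules derive exactly the values of $\mu_{i+1}$. Hence $F$ is the least fixed point. ∎

The fixed point contains the entire memory at every moment, and so it is too large to compute. We keep only the current memory.

**Lemma 4.8.** *Model checking for $d$-decreasing recall programs takes time $O(|P|(n+1)^d)$.*

*Proof.* Preprocess $w$ as in Corollary 3.6. For each transition rule, find an order in which its atoms define its variables. This takes time $O(|P|)$ in total, by maintaining for each atom the number of variables that are still undefined.

We keep the names that have been written in a trie of depth $e$, whose edges are labeled by the identifiers $(|u|,\min I(u))$ of factors. Its nodes are numbered consecutively. The child of a node for a given label is stored at an address formed from that number and that label. Such addresses have $O(\log(n+|P|))$ bits, since $d$ is fixed. A recall or a store thus takes time $O(e)$, which is bounded by the size of the recall atom or memory rule.

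We follow the run, trying at each configuration all transition rules from its state. By Corollary 3.6, each attempt takes time linear in the size of the rule. Each state occurs at most $(n+1)^d$ times. Summing over the states gives the bound. ∎

More precisely, the time is $O(|P|+n)$ plus a constant per symbol of the rules used in the attempts. If $O(n)$ rules of size $O(k)$ are tried, as in the count of [BDF25], this is $O(|P|+nk)$.

**Lemma 4.9.** *Fix a word RAM $A$ and $d\ge1$. For every $m\ge1$, there is a $d$-plain recall program $P_m$ of size $\Theta(m)$ with the following property. If $A$ halts on $w$ within $m(n+1)^d$ steps, then $P_m$ accepts $w$ if and only if $A$ does.*

*Proof.* We pass through a *counter machine* with finitely many registers, which hold numbers in $[0,n]$. It can clear, copy, decrement and zero-test a register. It can increment a register $r$, in which case it learns the letter $w[r]$, or learns that $r=n$ and leaves $r$ unchanged. It can also store and load a register at an address that is a tuple of registers of fixed length. The memory is initially zero.

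*From $A$ to a counter machine.* We simulate $T$ steps of $A$ by $O(n+1+T)$ instructions, using the standard method of arithmetic tables (compare [GS02, GJ22]). Words below a constant length are handled by the finite control.

For longer words, repeated halving finds the binary length $\ell$ of $n$ with $O(n)$ instructions. Let $B=2^{\lfloor\delta\ell\rfloor}$. We tabulate the arithmetic, comparison and Boolean operations on digits in base $B$, the division of a two-digit number by a digit, and the powers of two that fit into a word of $A$. Naive counting loops need $B^{O(1)}$ instructions for this, with an exponent that does not depend on $\delta$. For a small constant $\delta>0$, this is $O(n)$.

A word of $A$ has $O(1)$ digits. The classical algorithms [Knu97, Section 4.3.1] therefore perform each operation of $A$ with $O(1)$ table lookups. Shifts are multiplications or divisions by powers of two. A digit of a memory cell of $A$ is addressed by the digits of the cell's address together with its own index. One further component of the address separates the tables from each other and from this memory. Finally, one pass over $w$ writes the input of $A$.

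*From the counter machine to rules.* We use a state for each control state. A register with value $r$ becomes two arguments $p=w[0..r)$ and $q=w[r..n)$. Each outcome of an instruction becomes a transition rule.

- An increment uses $q\doteq\mathsf aq'$ and $p'\doteq p\mathsf a$ for some letter $\mathsf a$, or uses $q\doteq\varepsilon$.
- A decrement or zero test branches between $p\doteq\varepsilon$ and $p\doteq p'\mathsf a$. A decrement also uses $q'\doteq\mathsf aq$.
- Clearing uses $p'\doteq\varepsilon$ and $q'\doteq\mathfrak u$. Copying passes on arguments.
- A store puts a prefix $p$ under a tuple of prefixes.
- A load obtains $p'$ from a recall atom, and $q'$ from $\mathfrak u\doteq p'q'$.

Different outcomes have conflicting equations. The initial value $\varepsilon$ of a name represents zero.

*The clock.* Take $Cm$ copies of these states, and give each state $d$ leading arguments $c_1,\dots,c_d$. Combine every rule with each of the following cases.

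- For $j\le d$ and $\mathsf a\in\Sigma$, require $c_j\doteq\mathsf ac_j'$, and $c_i\doteq\varepsilon$ for all $i>j$. Stay in the same copy, with the new clock $(c_1,\dots,c_{j-1},c_j',w,\dots,w)$.
- Require $c_i\doteq\varepsilon$ for all $i$. Move to the next copy, if there is one, with the clock $(w,\dots,w)$.

The value $w$ is supplied by an equation $z\doteq\mathfrak u$. A single rule from $\mathrm{Start}$ initializes the registers and sets the clock to $(w,\dots,w)$. Each accepting control state has a single rule to $\mathrm{Ans}$. We add the base rules and the memory rules.

The clock cases conflict pairwise, so the program is $d$-plain. Its size is $\Theta(m)$. The clock counts down in base $n+1$, so each copy executes $(n+1)^d$ instructions. For a constant $C$ that depends only on $A$, this suffices to finish the simulation. ∎

This proves Theorem 4.6 and parts (1) and (2) of Theorem 1.1. The same framework also yields the two known deterministic classes.

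**Corollary 4.10.** *Taken over all $d$, the $d$-decreasing recall programs capture $\mathsf P$. Those whose transition rules have no recall atoms capture $\mathsf{LOGSPACE}$.*

*Proof.* The first claim follows from Theorem 4.6. Without recall atoms, the run of a fixed program can be followed with a constant number of positions, solving equations by exhaustive search.

Conversely, every language in LOGSPACE is accepted by a deterministic two-way multi-head automaton [Har72]. This is a counter machine without memory, and it accepts in polynomial time. The last two steps of the proof of Lemma 4.9 apply. ∎

## 5 Applying the Framework: Optimality and Separation

We now show that recall programs admit no speed-up, whereas the strictly decreasing programs of [BDF25] do. This difference separates the fragments. Both diagonal arguments are in the style of the constant-factor time hierarchy of [Jon93].

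Encode programs by integers. For an algorithm $E$ with inputs $(P,w)$, define a word RAM $D_E$ as follows. On a nonempty word $w$, it finds the largest $j$ such that $2^j$ divides $n$. If $j$ encodes a program $P$, we say that $w$ *selects* $P$. In that case $D_E$ runs $E$ on $(P,w)$ and returns the opposite answer. In all other cases it rejects.

Since $j\le\log n$, the running time of $D_E$ is $O(n+T)$, where $T$ is the time of $E$ and the constant does not depend on $P$. For any letter $\mathsf a$, every program is selected by infinitely many words $\mathsf a^n$.

### 5.1 The Size of the Program

**Theorem 5.1.** *Let $g(s)=o(s)$, and let $f$ be any function. No algorithm decides model checking for $d$-plain recall programs in time $g(|P|)(n+1)^d+f(P)$.*

*Proof.* Suppose that $E$ does, and apply Lemma 4.9 to $D_E$. On words that select $P_m$, the machine $D_E$ takes at most
$$C\bigl(g(|P_m|)+1\bigr)(n+1)^d+Cf(P_m)$$
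steps, where $C$ does not depend on $m$. As $|P_m|=\Theta(m)$, we can fix $m$ with $C(g(|P_m|)+1)\le m/2$.

On a sufficiently long word $w$ that selects $P_m$, the machine $D_E$ then halts within $m(n+1)^d$ steps. By Lemma 4.9, it agrees with $P_m$ on $w$. By its definition, it disagrees with $P_m$ on $w$. ∎

### 5.2 Speeding Up Strictly Decreasing Programs

The following result contains Theorem 1.2.

**Theorem 5.2.** *Model checking takes time $O(n)+f(P)$, with a computable $f$ and a hidden constant that depends only on $\Sigma$, in two cases:*

1. *$P$ is an SD-DOLLA program;*
2. *$P$ is an SD-DOLLA+ program and $w\in\mathsf a^*$.*

Let $k\ge1$ bound the arities, and let $t=k^2|P|$. Top-down evaluation takes at most $|P|(n+1)$ steps. So it suffices to perform $t$ steps in time $O(k^2)$, after $O(n)+f(P)$ preprocessing. Lemmas 5.3 and 5.4 do this for the two cases.

Both lemmas use tables and constants that depend only on $P$. We spend at most $n$ steps on computing them. If this does not suffice, or if a constant exceeds $n$, then $n$ is bounded by a computable function of $P$, and we use the algorithm of Section 4 instead. Thus we may assume that all table indices and entries fit into machine words.

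**Lemma 5.3.** *For an SD-DOLLA program, $t$ steps can be performed in time $O(k^2)$.*

*Proof.* Let $u_1,\dots,u_k$ be the arguments of the current goal, padded with $\varepsilon$, and let $u_0=w$. Call $u_i$ *long* if $|u_i|\ge13t$. For long $u_i$, obtain $c_i$ by removing $t$ letters from each end, and $c_i'$ by removing $3t$ letters from each end.

Ignore the variables $z$ in the equations $\mathfrak u\doteq x\mathsf az$ and $\mathfrak u\doteq z\mathsf ax$, which only test for a prefix or suffix. Every other new value is $\varepsilon$, or differs from an old value by at most one letter at one end. So each value in the next $t$ steps has a *description*. It is either an explicit word of length at most $14t$, or a word $pc_is$ with $|p|,|s|\le2t$ whose length differs from $|u_i|$ by at most $t$.

Let $\hat w$ be $w$ with two distinct new end markers. For a nonempty factor $c$ of $\hat w$, let $X(c)$ be the set of pairs $(p,s)$ with $|p|,|s|\le3t$ such that $pcs$ occurs in $\hat w$. The *type* of the goal consists of:

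- its relation symbol, and the set of factors of $\hat w$ of length at most $17t$;
- the first and last $\min(|u_i|,17t)$ letters of each $u_i$;
- the set $X(c_i)$ for each long $u_i$;
- for all long $u_i,u_j$ whose lengths differ by at most $2t$, including $i=j$, this difference and the occurrences of $c_i'$ in $c_j$.

The occurrences in the last item have offsets of at most $6t$. Hence the number of types depends only on $P$.

*The type determines the next $t$ steps.* It gives the first and last letters of all described values. It also decides the factor, prefix and suffix tests, since these are factor tests in $\hat w$. It remains to consider equality.

An explicit word can equal $pc_is$ only if $|u_i|\le16t$, and then the type contains $u_i$. Two values $pc_is$ and $p'c_js'$ can be equal only if $|u_i|$ and $|u_j|$ differ by at most $2t$. In that case, they are equal exactly if their lengths agree, their first and last $4t$ letters agree, and $c_i'$ occurs in $c_j$ at offset $|p|+2t-|p'|$.

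So a table maps each type to acceptance, to rejection, or to the relation symbol and the argument descriptions after $t$ steps.

*Computing the type.* One pass over $\hat w$ packs each window of $17t$ letters into a machine word, and records an occurrence of each distinct window. From this we obtain the set of all shorter factors, with an occurrence of each, in time that depends only on $P$. For the last item of the type, (T5) applies, because $|c_j|\le|u_i|<2|c_i'|$.

For the sets $X(c)$, we use the suffix tree of $\hat w$. Suppose that $c$ lies on an edge that ends at the node $cv$. Then $(p,s)\in X(c)$ if and only if one of the following holds:

- $s$ is a prefix of $v$, and $(p,\varepsilon)\in X(cv)$;
- $s=vs'$ and $(p,s')\in X(cv)$.

This depends only on $X(cv)$ and on at most the first $3t$ letters of $v$, so it is one table lookup. If $c$ is an inner node, then $X(c)$ is the union of these sets over its children $cv$. For a leaf, it is determined by the preceding $3t$ letters. Thus we compute $X$ at all nodes other than the root in time $O(n)$. By (T2), we then obtain any $X(c)$ in constant time.

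The type is therefore computed in time $O(k^2)$. After the table lookup, at most two concatenation queries per argument turn the descriptions back into occurrences in $w$. ∎

On unary words, equations become linear constraints. We decide many of these at once with the decomposition of Frank and Tardos [FT87], using a table for the Diophantine approximation.

**Lemma 5.4.** *For an SD-DOLLA+ program and $w=\mathsf a^n$, $t$ steps can be performed in time $O(k^2)$.*

*Proof.* Let $K=k+2$, and let $v=(1,n,|u_1|,\dots,|u_k|)$ describe the current goal. Rules that contain a letter other than $\mathsf a$ never apply.

Fix a sequence of at most $t$ of the other rules. As all variables are uniquely defined, their lengths along this sequence are rational linear forms in $v$. The sequence applies exactly if these lengths are integers in $[0,n]$ and satisfy the remaining linear equations.

There are finitely many sequences. So the rules used in the next $t$ steps are determined by the current relation symbol, the residues of $v$ modulo a fixed integer, and the signs of finitely many integer linear forms $\phi(v)$. Once the rules are known, a fixed rational matrix gives the new arguments in time $O(k^2)$.

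It remains to find the signs. Let $h\ge1$ bound the sum of the absolute values of the coefficients of each $\phi$. Put $L=(2h)^{K+1}$. For $v\ne0$, compute
$$N=\max_i|v_i|,\qquad r_i=\lfloor Lv_i/N\rfloor .$$
By Dirichlet's approximation theorem, there are integers $1\le q\le(2h)^K$ and $p_1,\dots,p_K$ with $|qr_i/L-p_i|<1/(2h)$ for all $i$. We read them from a table indexed by $r$. Then $|qv_i/N-p_i|<1/h$.

Let $v'=qv-Np$. All entries of $v'$ have absolute value below $N/h$. Hence
$$q\,\phi(v)=N\phi(p)+\phi(v')\qquad\text{and}\qquad|\phi(v')|<N.$$
Thus $\phi(v)$ has the sign of $\phi(p)$ if $\phi(p)\ne0$, and the sign of $\phi(v')$ otherwise.

If $v_i\in\{0,N,-N\}$, then $qv_i/N$ is an integer at distance less than one from $p_i$, and so $v_i'=0$. Therefore $v'$ has fewer nonzero entries than $v$. Repeating with $v'$, we reach zero after at most $K$ rounds, each of which takes time $O(K)$.

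The resulting sequence of vectors $p$ determines all signs, and it ranges over a finite set that depends only on $P$. One more table lookup gives the outcome of the $t$ steps. ∎

### 5.3 Separation

**Theorem 5.5.** *Some language $L\subseteq\mathsf a^*$ is defined by a $1$-plain recall program, but by no SD-DOLLA+ program.*

*Proof.* Let $E$ be the algorithm of Theorem 5.2(2). There is a constant $C$ such that, for every SD-DOLLA+ program $P$, the machine $D_E$ halts within $Cn$ steps on all sufficiently long words $\mathsf a^n$ that select $P$.

Let $L$ consist of the words $\mathsf a^n$ that $D_E$ accepts within $Cn$ steps. Then $L\in\mathsf{TIME}(n)$, so Theorem 4.6 gives a $1$-plain program for $L$. Every SD-DOLLA+ program disagrees with $L$ on all sufficiently long words $\mathsf a^n$ that select it. ∎

Together with Proposition 4.5 and Theorem 5.1, this completes the proof of Theorem 1.1.

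## 6 Conclusions and Future Work

The linear combined complexity of strictly decreasing FC-Datalog extends to a strictly more expressive fragment, which captures linear time. With $d$ clock arguments, the same framework captures time $O(n^d)$, and its dependence on the size of the program is optimal. Without recall atoms, the levels together capture LOGSPACE.

Two questions remain. First, Theorem 5.2 covers SD-DOLLA+ only on unary words. On arbitrary words we have the bound $O(|P|(|w|+1))$, and we do not know whether the factor $|P|$ can be removed. Second, Lemma 3.3 uses that the alphabet is fixed. It would be interesting to obtain the same deterministic bounds for alphabets that grow with the input.
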